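\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Poin}{\mathrm{Poin}}
\newcommand{\NBC}{\mathrm{NBC}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

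\title{The Varchenko-Gel'fand Ring of an Open Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded Varchenko-Gel'fand ring of a cone has a presentation by circuits, a basis of no broken circuit monomials, and the Poincar\'e polynomial as its Hilbert series. This is known more generally for convex open sets and for conditional oriented matroids. We drop convexity and find the exact range of the theorem. For any open set with finitely many layers, with degree measured locally, the graded ring embeds in an explicit algebra whose Hilbert series is the Poincar\'e polynomial of the poset of layers. The embedding is an isomorphism if and only if the first cohomology of each layer injects into that of its generic part. With degree measured globally, we prove two converses: the no broken circuit theorem characterizes conditional oriented matroids, both among open sets of faces and among arbitrary sets of sign vectors.
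\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_1,\dots,H_n\}$ be an arrangement of cooriented affine hyperplanes in $V\cong\R^\ell$. The \emph{Heaviside function} $x_i$ equals $1$ on the positive side of $H_i$ and $0$ on the negative side. Varchenko and Gel'fand \cite{VG} filtered the ring of integer functions on the chambers of $\A$ by degree in the $x_i$. Gel'fand--Rybnikov \cite{GR} and Cordovil \cite{Cordovil} carried their theory over to oriented matroids.

Dorpalen-Barry \cite[Theorem 1]{DB} proved that for the chambers inside a \emph{cone} one still has a presentation, a no broken circuit basis, and an equality between the Hilbert series and the Poincar\'e polynomial. Dorpalen-Barry, Proudfoot and Wang \cite{DPW} extended this to convex open sets and to the \emph{conditional oriented matroids} (COMs) of Bandelt, Chepoi and Knauer \cite{BCK}. To our knowledge, that is the most general form of the theorem so far.

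These results all rely on convexity, or on the elimination axiom which abstracts it. Here we remove that hypothesis. On a nonconvex set the degree of a function can be measured locally or globally. For local degree, Theorem~\ref{thm:main} extends the theory beyond COMs and gives a necessary and sufficient condition for it to hold. For global degree, Theorem~\ref{thm:converse} shows that COMs are exactly where it holds.

Several ingredients have precedents. Khovanskii, Kiritchenko and Timorin \cite[\S7]{KKT} study Varchenko-Gel'fand algebras over $\mathbb{Q}$, with a degree filtration, for topological arrangements. We claim no priority for filtering the ring in such a setting, and the special case of Theorem~\ref{thm:main} in which all layers have $H^1=0$ should be compared with their work. Our algebra $\B(\K)$ is a commutative analogue of Bibby and Ramsey's Orlik--Solomon algebra of a locally geometric poset \cite{BR}, which also consists of the global sections of a sheaf. Shaw and Yuen \cite{SY} turn the filtration into cosheaves on a matroid fan. Zaslavsky \cite{Zas} counts the regions of topological dissections using Euler characteristics. Theorem~\ref{thm:converse} is modelled on the characterizations of lopsided sets by shattering and by Gr\"obner bases \cite{Lawrence,BoRa,RM}.

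\subsection{Structure of this Paper}
The two theorems are stated in Section~\ref{sec:results}, and the first is illustrated in Section~\ref{sec:example}. Section~\ref{sec:background} collects background and sets up a framework containing both open sets and COMs. Sections~\ref{sec:main} and~\ref{sec:converse} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:converse}.

\subsection{Statement of Main Results}\label{sec:results}

Let $\K\subseteq V$ be nonempty and open. For $S\subseteq[n]$ put $\K_S=\K\cap\bigcap_{i\in S}H_i$ and $x_S=\prod_{i\in S}x_i$. A \emph{layer} is a connected component of some $\K_S$, and its rank is its codimension. We assume that there are finitely many layers, as is automatic for semialgebraic $\K$. The layers containing a layer $Y$ form a geometric lattice under reverse inclusion. Let $\mu(Y)$ be its M\"obius number, and set
\[
\Poin(\K,t)=\sum_Y|\mu(Y)|\,t^{\rk Y}.
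\]
The \emph{generic part} $Y^\circ$ is obtained from $Y$ by removing the hyperplanes which do not contain it. Define
\[
\Ob(Y)=\ker\big(H^1(Y;\Z)\to H^1(Y^\circ;\Z)\big),\qquad \kappa(Y)=\rank\Ob(Y).
\]

The \emph{regions} of $\K$ are the components of $\K^\circ=\K\setminus\bigcup_iH_i$, and $r(\K)$ is their number. The ring $VG(\K)$ consists of the locally constant functions $\K^\circ\to\Z$. Let $F_d$ be the set of $f\in VG(\K)$ such that every point of $\K$ has a neighborhood on which $f$ is an integer polynomial of degree at most $d$ in the $x_i$. Put $\V(\K)=\bigoplus_dF_d/F_{d-1}$.

A \emph{signed circuit} $C$ is the sign vector of a minimal linear dependence among the defining forms of hyperplanes with a common point, and $\ul C$ is its support. A set of hyperplanes with a common point is an \emph{NBC set} if it contains no \emph{broken circuit} $\ul C\setminus\min\ul C$. We write $\NBC(\K)$ for the family of NBC sets $N$ with $\K_N\neq\emptyset$.

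Finally, let $\B(\K)$ be the commutative graded ring with a generator $e_{S,Y}$ of degree $|S|$ for each $S\subseteq[n]$ and each component $Y$ of $\K_S$, modulo the relations of Figure~\ref{chart}.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|l|}\hline
{\sf Unit} & $\sum_Y e_{\emptyset,Y}-1$ & $Y$ runs over the components of $\K$\\ \hline
{\sf Overlap} & $e_{S,Y}\,e_{S',Y'}$ & $S\cap S'\ne\emptyset$\\ \hline
{\sf Product} & $e_{S,Y}\,e_{S',Y'}-\sum_{Y''}e_{S\cup S',Y''}$ & $S\cap S'=\emptyset$; $Y''$ runs over the components of $Y\cap Y'$\\ \hline
{\sf Dependent} & $e_{S,Y}$ & $S$ contains the support of a signed circuit\\ \hline
{\sf Circuit} & $\sum_{i\in\ul C}C_i\,e_{S\setminus i,Y}$ & $\ul C\subseteq S$; $Y$ is a component of $\K_S=\K_{S\setminus i}$\\ \hline
\end{tabular}
\caption{The relations of $\B(\K)$.}\label{chart}
\end{figure}

\begin{thm}\label{thm:main}
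Let $\K$ be an open set with finitely many layers or, more generally, a domain over a COM (Definition~\ref{def:domain}).
\begin{itemize}
\item[(a)] The $e_{N,Y}$ with $N\in\NBC(\K)$ form a $\Z$-basis of $\B(\K)$, and there is an injective graded ring map $\rho:\V(\K)\to\B(\K)$. Hence $\V(\K)$ is a free $\Z$-module, and $\Hilb(\V(\K),t)\le\Poin(\K,t)$ coefficientwise.
\item[(b)] The map $\rho$ is onto in degree $d$ whenever $\kappa(Y)=0$ for all layers of rank less than $d$. In general,
\[
\max_Y\kappa(Y)\ \le\ \Poin(\K,1)-r(\K)\ \le\ \sum_Y|\mu(Y)|\,\kappa(Y).
\]
\item[(c)] The following are equivalent:
\begin{itemize}
\item[(i)] $\rho$ is an isomorphism;
\item[(ii)] $\Hilb(\V(\K),t)=\Poin(\K,t)$;
\item[(iii)] $r(\K)=\Poin(\K,1)$;
\item[(iv)] $H^1(Y;\Z)\to H^1(Y^\circ;\Z)$ is injective for every layer $Y$.
\end{itemize}
When they hold, any lifts of the basis elements $e_{N,Y}$ form a $\Z$-basis of $VG(\K)$.
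\item[(d)] If every nonempty $\K_S$ is connected, then these conditions hold, and $F_d$ has $\Z$-basis $\{x_N:N\in\NBC(\K),\ |N|\le d\}$. In particular, local and global degree agree.
\end{itemize}
\end{thm}

Part (d) applies to cones, to convex sets and to all COMs, where it recovers the graded rings and the bases of \cite{DB,DPW}.

For global degree, all that matters is the set $T\subseteq\{+,-\}^n$ of sign vectors of the chambers meeting $\K$. So let $T$ be any set of sign vectors without zeros. A signed set $D$ is a \emph{gap} of $T$ if no element of $T$ agrees with $D$ on its support $\ul D$. A gap is \emph{symmetric} if it is nonempty and $-D$ is also a gap. Given a total order $<$ on the coordinates, let $\NBC_<(T)$ be the family of sets which contain neither the support of a gap nor a \emph{broken gap} $\ul D\setminus\min\ul D$ with $D$ symmetric.

\begin{thm}\label{thm:converse}\leavevmode
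\begin{itemize}
\item[(a)] Let $\K$ be as in Theorem~\ref{thm:main}, and let $T$ be the set of sign vectors of the points of $\K^\circ$. The monomials $x_N$ with $N\in\NBC(\K)$ are linearly independent in $\Z^T$. They form a basis if and only if $|T|=\#\NBC(\K)$, and this happens if and only if the sign vectors of all the points of $\K$ form a COM.
\item[(b)] Let $T\subseteq\{+,-\}^n$ be nonempty. The monomials $x_N$ with $N\in\NBC_<(T)$ span $\Z^T$. They form a basis for every order $<$ if and only if $T$ is the set of topes of a COM.
\end{itemize}
\end{thm}

Thus $\#\NBC(\K)\le|T|\le\#\NBC_<(T)$ with no convexity assumption. The left side equals $\sum|\mu(V,X)|$, summed over the intersections $X$ of $\A$ which meet $\K$. So (a) is a converse to Zaslavsky's count of the chambers in a cone. The relations of \cite{DPW} use only the gaps of minimal support. Using fewer gaps can only enlarge $\NBC_<(T)$, so the ``only if'' in (b) applies to those relations as well.

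\subsection{An extended example}\label{sec:example}
In $\R^3$, take the planes defined by the forms $x$, $y$ and $x-y$, in this order, and let
\[
\K=\R^3\setminus\{x\ge0,\ y\ge0,\ z=0\}.
\]
This set is star-shaped about $(-1,-1,0)$. It meets each plane in the complement of a ray, and it meets the $z$-axis in two rays $Y_+$ and $Y_-$. Every layer is contractible, so Theorem~\ref{thm:main}(c) applies and
\[
\Hilb(\V(\K),t)=\Poin(\K,t)=1+3t+4t^2 .
\]
Indeed there are eight regions, since two of the six sectors are cut in half. Writing $e_i$ for the generators of degree one, a basis is $1,e_1,e_2,e_3,e_{12,Y_\pm},e_{13,Y_\pm}$. Among the relations are
\[
e_1e_2=e_{12,Y_+}+e_{12,Y_-},\qquad e_{23,Y_\pm}=e_{12,Y_\pm}+e_{13,Y_\pm}.
\]
The function equal to $x_1x_2$ for $z>0$ and to $0$ elsewhere lifts $e_{12,Y_+}$. Products of the $e_i$ span only a subgroup of rank $2$ in degree two. So $\V(\K)$ is not generated in degree one, and it is not the graded ring of any COM.

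\section{Background}\label{sec:background}

\subsection{Conditional Oriented Matroids}
For $Z,W\in\{+,-,0\}^n$, the composition $Z\circ W$ takes the value $Z_i$ where $Z_i\ne0$, and the value $W_i$ elsewhere. We write $Z\le W$ if $Z\circ W=W$. We also write $S(Z,W)=\{i:Z_i=-W_i\ne0\}$ and $z(Z)=\{i:Z_i=0\}$. A \emph{COM} \cite{BCK} is a nonempty set $\LL$ of sign vectors, called \emph{covectors}, satisfying:
\begin{itemize}
\item[{\sf FS}.] If $Z,W\in\LL$, then $Z\circ(-W)\in\LL$.
\item[{\sf SE}.] If $Z,W\in\LL$ and $i\in S(Z,W)$, then some covector vanishes at $i$ and agrees with $Z\circ W$ outside $S(Z,W)$.
\end{itemize}
A COM is closed under composition, and it is an oriented matroid exactly when it contains $0$. We assume throughout that no coordinate vanishes on all of $\LL$. The \emph{topes} are the covectors without zeros.

A \emph{flat} is a set $G=z(Z)$ with $Z\in\LL$. The restrictions to $G$ of all covectors form a loopless oriented matroid $M_G$, and restriction identifies $\LL_{\ge Z}$ with $M_G$. Flats are closed under intersection, and the flats inside $G$ are those of $M_G$. So a set $S$ lying in some flat has a closure $\cl(S)$. We call $S$ independent, or NBC, if it is so in $M_{\cl(S)}$, or equivalently in any $M_G$ with $G\supseteq S$. The signed circuits of $\LL$ will mean those of the $M_G$. The covectors vanishing on $G$ form a COM $\LL/G$ on $[n]\setminus G$.

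We use two standard facts. A nonempty NBC set $N$ contains $\min\cl(N)$. The number of NBC bases of a flat is the absolute value of its M\"obius number \cite{Rota}. We also use the oriented matroid case of the theorem being generalized.

\begin{thm}[\cite{VG,GR,Cordovil}; see also \cite{DPW}]\label{thm:local}
Let $M$ be a loopless oriented matroid. The functions on its topes which are integer polynomials of degree at most $d$ in the $x_i$ have $\Z$-basis $\{x_N: N\text{ is NBC},\ |N|\le d\}$. In the associated graded ring, $x_i^2=0$ for all $i$, and $\sum_{i\in\ul C}C_i\,x_{\ul C\setminus i}=0$ for all signed circuits $C$.
\end{thm}

Multiplying the last relation by some $x_i$ with $i\in\ul C$ shows that $x_{\ul C}=0$ in the graded ring.

\subsection{Domains}

\begin{defn}\label{def:domain}
A \emph{domain} over a COM $\LL$ is a nonempty topological space $\K$ with a map $\sigma:\K\to\LL$ such that each $p\in\K$ has a basis of open neighborhoods $U$, called \emph{charts}, for which $\sigma(U)=\LL_{\ge\sigma(p)}$ and every $U\cap\sigma^{-1}(Z)$ with $Z\geq\sigma(p)$ is connected. We put $\K_S=\{p:S\subseteq z(\sigma(p))\}$ and require each $\K_S$ to have finitely many components.
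\end{defn}

An open subset of $V$ with finitely many layers is a domain over the COM of faces of $\A$, with small balls as charts. Give $\LL$ the topology whose open sets are the upward closed sets. Then every nonempty open subset of $\LL$ is a domain, with the charts $\LL_{\ge Z}$. For any domain, $\sigma$ is continuous and open.

Let $U$ be a chart at $p\in\K_S$. Then $U\cap\K_S$ is a union of connected sets $U\cap\sigma^{-1}(Z)$, each with $p$ in its closure. So the closed set $\K_S=\K_{\cl(S)}$ is locally connected, and its components are open in it.

For a flat $G$, a nonempty $\K_G$ is a domain over $\LL/G$. A component $Y$ of $\K_G$ is a layer of rank $\rk G$. Its generic part $Y^\circ=\{p\in Y:z(\sigma(p))=G\}$ is nonempty, because $\sigma(p)$ can be composed with a covector whose zero set is $G$. The layers containing $Y$ correspond to the flats inside $G$. All the definitions of Section~\ref{sec:results} now make sense, with $\K^\circ$ the preimage of the topes, and
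\begin{equation}\label{eq:poin}
\Poin(\K,t)=\sum_{N\in\NBC(\K)}\#\pi_0(\K_N)\;t^{|N|}.
\end{equation}

\subsection{Some Sheaf Theory}
Cohomology means sheaf cohomology, which for layers in $V$ is singular cohomology. Let $j:\K^\circ\to\K$ be the inclusion and put $\sF=j_*\Z$, so that $VG(\K)=H^0(\K,\sF)$. Using charts, the stalk $\sF_p$ is the ring of functions on the topes of $M_{z(\sigma(p))}$.

Let $\sF_d\subseteq\sF$ be the subsheaf of functions which are locally polynomials of degree at most $d$ in the $x_i$, and put $\sQ_d=\sF_d/\sF_{d-1}$. Then $\sF_{-1}=0$, $\sF_0=\Z$, $\sF_n=\sF$ and $F_d=H^0(\K,\sF_d)$. We write $\sF^G$, $\sF_d^G$ and $\sQ^G_d$ for the same sheaves on the domain $\K_G$. Sheaves on closed subsets are extended by zero to $\K$, which does not change their cohomology.

\begin{lemma}\label{lem:ob}
For each flat $G$, the kernel of $H^1(\K_G;\Z)\to H^1(\K_G,\sF^G)$ is $\bigoplus_Y\Ob(Y)$, where $Y$ runs over the components of $\K_G$. Each $\Ob(Y)$ is torsion-free.
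\end{lemma}

\begin{proof}
By the five-term sequence of the Leray spectral sequence, $H^1(\K_G,\sF^G)$ injects into $H^1(\K_G^\circ;\Z)$. This gives the first claim. Since $H^0(Y;\Z)\to H^0(Y;\Z/m)$ is onto for every $m\geq1$, multiplication by $m$ is injective on $H^1(Y;\Z)$.
\end{proof}

\section{Relations and jumps among the Heaviside functions}\label{sec:main}

We prove three propositions, which together give Theorem~\ref{thm:main}. The first identifies $\B(\K)$, the second gives coordinates on $\sQ_d$ which extend to all of $\sF$, and the third describes the cokernel of $\rho$.

Let $|S|=d$. Near a point outside $\K_S$, some factor of $x_S$ is constant. So the class $\bar x_S\in H^0(\K,\sQ_d)$ is supported on $\K_S$, and multiplication by it defines a map $\Z_{\K_S}\to\sQ_d$. For a component $Y$ of $\K_S$, let $b_{S,Y}$ be the section which agrees with $\bar x_S$ on $Y$ and vanishes elsewhere. Theorem~\ref{thm:local}, applied to stalks, shows that
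\begin{equation}\label{eq:split}
\bigoplus_{N\in\NBC(\K),\ |N|=d}\Z_{\K_N}\ \xrightarrow{\ \sim\ }\ \sQ_d .
\end{equation}

\begin{prop}\label{prop:presentation}
Sending $e_{S,Y}$ to $b_{S,Y}$ gives an isomorphism of graded rings $\B(\K)\to\bigoplus_dH^0(\K,\sQ_d)$. The $e_{N,Y}$ with $N\in\NBC(\K)$ form a $\Z$-basis.
\end{prop}

\begin{proof}
The relations of Figure~\ref{chart} hold on every stalk by Theorem~\ref{thm:local}, so the map is well defined. By \eqref{eq:split}, the $b_{N,Y}$ with $N\in\NBC(\K)$ are a basis of the target. It remains to show that the corresponding $e_{N,Y}$ span $\B(\K)$.

The first four relations show that the $e_{S,Y}$ with $S$ independent span. Suppose such an $S$ contains a broken circuit $\ul C\setminus m$, where $m=\min\ul C$. Then $m\notin S$ and $\K_{S\cup m}=\K_S$. The {\sf Circuit} relation for $S\cup m$ writes $e_{S,Y}$ in terms of the $e_{(S\cup m)\setminus i,Y}$ with $i>m$. These index sets have a smaller sum than $S$, so the rewriting terminates.
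\end{proof}

By left exactness of global sections, the maps $F_d/F_{d-1}\to H^0(\K,\sQ_d)$ are injective. They are compatible with products, and they define $\rho=\bigoplus_d\rho_d$. Note that
\begin{equation}\label{eq:rho}
\rho(\bar x_N)=\sum_{Y\in\pi_0(\K_N)}e_{N,Y}.
\end{equation}

Next we define jumps, following the idea of \cite{VG}. Suppose $\K_{\{i\}}\ne\emptyset$, and let $P=\cl(\{i\})$. A chart at a point $p\in\K_P^\circ$ meets $\K^\circ$ in two connected pieces, one with $x_i=1$ and one with $x_i=0$. For a section $f$ of $\sF$ near $p$, let $\partial_if(p)$ be its value on the first piece minus its value on the second. This is locally constant in $p$, so we obtain a map of sheaves $\partial_i:\sF\to\sF^P$.

For $k\in P$, the function $x_k$ is either $x_i$ or $1-x_i$. Hence
\begin{equation}\label{eq:jump}
\partial_ix_S=c\,x_{S\setminus P}\quad\text{for some }c\in\{0,\pm1\},
\end{equation}
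where $c=0$ if $S\cap P=\emptyset$ and $c=1$ if $S\cap P=\{i\}$. In particular, $\partial_i$ maps $\sF_d$ into $\sF^P_{d-1}$.

For $N=\{i_1<\dots<i_d\}\in\NBC(\K)$, take jumps in successive contractions to define
\[
\partial_N=\partial_{i_1}\circ\cdots\circ\partial_{i_d}:\ \sF\longrightarrow\sF^{\cl(N)}.
\]
The next statement is a form of the duality between NBC sets and their flags; compare \cite{Szenes}.

\begin{prop}\label{prop:flag}
The restriction of $\partial_N$ to $\sF_d$ is the composite $\sF_d\to\sQ_d\to\Z_{\K_N}\to\sF^{\cl(N)}$, where the middle map is the projection given by \eqref{eq:split}.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:local} it suffices to evaluate $\partial_N$ on $x_{N'}$, for $N'$ an NBC set with $|N'|\le d$. Equation \eqref{eq:jump} gives $\partial_Nx_N=1$.

Suppose that $\partial_Nx_{N'}\neq0$. Put $G_k=\cl(\{i_{d-k+1},\dots,i_d\})$ and $G_0=\emptyset$. By \eqref{eq:jump}, $N'$ meets each of the $d$ sets $G_k\setminus G_{k-1}$, and hence meets each exactly once. So $N'\cap G_k$ is an NBC basis of $G_k$, and it contains $\min G_k$. Since $\{i_{d-k+1},\dots,i_d\}$ is also an NBC basis of $G_k$, this minimum is $i_{d-k+1}$. Therefore $N'=N$.
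\end{proof}

Let $J_d=\ker\big(H^1(\K,\sF_d)\to H^1(\K,\sF)\big)$, so that $J_{-1}=J_n=0$.

\begin{prop}\label{prop:coker}\leavevmode
\begin{itemize}
\item[(a)] For each $d\geq0$ there is an exact sequence
\[
0\to\coker\rho_d\to J_{d-1}\to J_d\to\bigoplus_{\rk Y=d}\Ob(Y)^{\oplus|\mu(Y)|}.
\]
\item[(b)] For each flat $G$ with $\K_G\neq\emptyset$, the cokernel of $\rho$ for $\K$ surjects onto the cokernel of $\rho$ for $\K_G$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The long exact sequence of $0\to\sF_{d-1}\to\sF_d\to\sQ_d\to0$ restricts to an exact sequence
\[
0\to\coker\rho_d\to J_{d-1}\to J_d\to H^1(\K,\sQ_d)=\bigoplus_{|N|=d}H^1(\K_N;\Z).
\]
Let $\alpha\in J_d$ have component $\alpha_N$ in $H^1(\K_N;\Z)$. By Proposition~\ref{prop:flag}, the image of $\alpha_N$ in $H^1(\K,\sF^{\cl(N)})$ is obtained by first mapping $\alpha$ to $H^1(\K,\sF)$ and then applying $\partial_N$. This image is therefore zero, and Lemma~\ref{lem:ob} puts $\alpha_N$ in $\bigoplus_{Y\in\pi_0(\K_N)}\Ob(Y)$. Each layer $Y$ of rank $d$ occurs for exactly $|\mu(Y)|$ sets $N$.

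(b) By induction on the rank, we may take $G=P=\cl(\{i\})$. The jump $\partial_i$ induces maps $\V(\K)\to\V(\K_P)$ and $\B(\K)\to\B(\K_P)$ of degree $-1$, and these commute with $\rho$. By \eqref{eq:jump}, the second sends $b_{S\cup i,Y}$ to $b_{S,Y}$ whenever $S\cap P=\emptyset$. So it is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Proposition~\ref{prop:presentation}, the injectivity of $\rho$, and \eqref{eq:poin}. It shows that $r(\K)=\rank\V(\K)$ is finite, and that
\[
\delta(\K):=\Poin(\K,1)-r(\K)=\rank\coker\rho .
\]

For (b), suppose that $\kappa(Y)=0$ for all layers of rank less than $d$. Then the groups $\Ob(Y)$ vanish for these layers, since they are torsion-free. By Proposition~\ref{prop:coker}(a), the maps $0=J_{-1}\to J_0\to\dots\to J_{d-1}$ are all onto. Hence $J_{d-1}=0$ and $\coker\rho_d=0$.

For the lower bound, note that the maps $J_0\to J_1\to\dots\to J_n=0$ have kernels $\coker\rho_d$. Thus $\rank J_0\le\delta(\K)$. By Lemma~\ref{lem:ob}, this gives $\kappa(Y)\le\delta(\K)$ for each component $Y$ of $\K$. For a component $Y$ of $\K_G$, the same argument and Proposition~\ref{prop:coker}(b) give $\kappa(Y)\le\delta(\K_G)\le\delta(\K)$.

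In particular all $\kappa(Y)$ are finite, and so are the ranks of the $J_d$. Proposition~\ref{prop:coker}(a) now gives
\[
\rank\coker\rho_d\le\rank J_{d-1}-\rank J_d+\sum_{\rk Y=d}|\mu(Y)|\,\kappa(Y).
\]
Summing over $0\le d\le n$ proves the upper bound.

In (c), the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. The lower bound in (b), together with Lemma~\ref{lem:ob}, gives (iii)$\Rightarrow$(iv). The first assertion of (b) gives (iv)$\Rightarrow$(i). Lifts of bases of the quotients $F_k/F_{k-1}$ for $k\le d$ form a basis of $F_d$, which proves the last claim.

In the situation of (d), equation \eqref{eq:rho} says that the $x_N$ are lifts of the basis of $\B(\K)$. So $\rho$ is onto, and the rest follows.
\end{proof}

When condition (iv) fails, we obtain bounds but no closed formula for the Hilbert series. The following example shows that no formula can depend only on the poset of layers and their homotopy types.

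\begin{example}
Let $\K=\{p\in\R^2:1<|p|<3\}$. Take for $\A$ either the line $x=0$ or the pair of lines $x=\pm2$. In both cases the layers are $\K$ and two disjoint segments, so $\Poin(\K,t)=1+2t$. In the first case $\kappa(\K)=1$, the Hilbert series is $1+t$, and both bounds in Theorem~\ref{thm:main}(b) are attained. In the second case the middle region contains a core circle of the annulus. Then $\kappa(\K)=0$ and the Hilbert series is $1+2t$.
\end{example}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

\subsection{Open Sets of Covectors}
Replacing $\K$ by $\sigma(\K)$ changes neither $T$ nor $\NBC(\K)$. So for part (a) we may assume that $\K$ is an open subset of $\LL$, in which case $VG(\K)=\Z^T$.

By \eqref{eq:rho}, the classes $\bar x_N$ with $N\in\NBC(\K)$ are independent in $\V(\K)$. Hence the $x_N$ are independent, and $\#\NBC(\K)\le|T|$. Theorem~\ref{thm:converse}(a) now follows from Theorem~\ref{thm:main}(d) and the next proposition.

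\begin{prop}\label{prop:open}
For a nonempty open set $\K\subseteq\LL$ with set of topes $T$, the following are equivalent:
\begin{itemize}
\item[(i)] $|T|=\#\NBC(\K)$;
\item[(ii)] every nonempty $\K_S$ is connected;
\item[(iii)] $\K$ is a COM.
\end{itemize}
\end{prop}

\begin{proof}
(iii)$\Rightarrow$(ii). We connect $Z,W\in\K_S$ by induction on $|S(Z,W)|$. If $S(Z,W)$ is empty, then $Z\circ W$ lies above both. Otherwise {\sf SE} gives $Z'\in\K_S$ for which $S(Z,Z')$ and $S(Z',W)$ are proper subsets of $S(Z,W)$.

(ii)$\Rightarrow$(i). This follows from Theorem~\ref{thm:main}(d).

(i)$\Rightarrow$(ii). Let $\Lambda(\K)\subseteq\Z^T$ be the span of the $x_S$ with $\K_S\ne\emptyset$. Applying Theorem~\ref{thm:local} to $M_{\cl(S)}$ shows that the $x_N$ with $N\in\NBC(\K)$ span $\Lambda(\K)$. So (i) says that $\Lambda(\K)$ has full rank. In that case the $\bar x_N$ span a subgroup of full rank in $\V(\K)$. Thus $F_0=H^0(\K;\Z)$ has rank one, and $\K$ is connected.

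It now suffices to show that (i) passes to each nonempty $\K_P$ with $P=\cl(\{i\})$. Let $W\in\K_P^\circ$, and let $\tau\geq W$ be the tope with $\tau_i=+$. Since $\tau$ determines $W$, the jump $\partial_i$ sends the indicator function of $\tau$ to that of $W$. So $\partial_i:VG(\K)\to VG(\K_P)$ is onto. By \eqref{eq:jump}, it maps $\Lambda(\K)$ into $\Lambda(\K_P)$, which therefore has full rank.

(i)$\Rightarrow$(iii). We first show that (i) passes to the open sets $\K^\pm=\{Z\in\K:Z_g=\pm\}$, for any coordinate $g$. The numbers of NBC sets do not depend on the order, so we may take $g$ to be smallest.

Let $N\in\NBC(\K)$ with $g\notin N$. Then $g\notin\cl(N)$, so some $Z\in\K_N$ has $Z_g\ne0$. Hence $N$ lies in $\NBC(\K^+)$ or in $\NBC(\K^-)$. If moreover $N\cup g\in\NBC(\K)$, choose $W\in\K_{N\cup g}$. The covectors $W\circ Z$ and $W\circ(-Z)$ then show that $N$ lies in both families. Therefore
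\[
\#\NBC(\K^+)+\#\NBC(\K^-)\ \ge\ \#\NBC(\K)=|T|.
\]
Each term on the left is at most the number of topes in the corresponding $\K^\pm$, so (i) holds for both.

Axiom {\sf FS} holds in $\K$ because $\K$ is upward closed. For {\sf SE}, take $Z,W\in\K$ and $i\in S(Z,W)$. Let $\K'$ be the set of elements of $\K$ which agree with $Z\circ W$ outside $S(Z,W)$. It is obtained from $\K$ by prescribing some nonzero signs and then some zeros. By the previous paragraph and (i)$\Rightarrow$(ii), it is connected. It contains $Z\circ W$ and $W\circ Z$, which have opposite signs at $i$. The two nonzero signs at $i$ define disjoint open sets, so some element of $\K'$ vanishes at $i$.
\end{proof}

\subsection{Arbitrary Sets of Sign Vectors}
For a signed set $D$, put $f_D=\prod_{D_i=+}e_i\prod_{D_j=-}(e_j-1)\in\Z[e_1,\dots,e_n]$. The surjection onto $\Z^T$ sending $e_i$ to $x_i$ kills the polynomials
\[
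e_i^2-e_i,\qquad f_D\ \ (D\text{ a gap}),\qquad f_D-f_{-D}\ \ (D\text{ a symmetric gap}).
\]
In a degree order whose variables are ordered by $<$, their leading terms are $e_i^2$, $e_{\ul D}$ and $\pm e_{\ul D\setminus\min\ul D}$, where $e_S=\prod_{i\in S}e_i$. As in \cite{DB}, the division algorithm shows that the $x_N$ with $N\in\NBC_<(T)$ span $\Z^T$. Hence
\begin{equation}\label{eq:upper}
|T|\le\#\NBC_<(T),
\end{equation}
with equality exactly when they form a basis. Call $T$ \emph{tight} if equality holds for every order. The empty set is tight, since the empty signed set is one of its gaps.

Suppose that $T$ is the set of topes of a COM $\LL$, and let $N\in\NBC_<(T)$. Every sign pattern on $N$ occurs in $T$. Applying {\sf SE} to one element of $N$ at a time produces a covector vanishing on $N$. Signed circuits are symmetric gaps, so $N\in\NBC(\LL)$. Since $\#\NBC(\LL)=|T|$ by Proposition~\ref{prop:open}, the set $T$ is tight.

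For the converse, fix a coordinate $g$. Let $T^\pm$ consist of the elements of $T$ with sign $\pm$ at $g$, with that coordinate deleted. The counting in the next lemma adapts Pajor's proof of the Sauer--Shelah lemma \cite{Pajor}. We drop the order from the notation.

\begin{lemma}\label{lem:minors}
If $T$ is tight, then so are $T^+$, $T^-$ and $T^+\cup T^-$. Moreover, if $g$ is the smallest coordinate and $g\notin N$, then
\begin{align}
N\in\NBC(T)&\iff N\in\NBC(T^+)\cup\NBC(T^-),\label{eq:union}\\
N\cup g\in\NBC(T)&\iff N\in\NBC(T^+)\cap\NBC(T^-).\label{eq:inter}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $T\neq\emptyset$. First let $g$ be smallest. A gap or symmetric gap of $T$ avoiding $g$ is one of $T^+$ and of $T^-$ too. If a symmetric gap $D$ involves $g$, then its broken gap $\ul D\setminus g$ supports a gap of $T^+$ and a gap of $T^-$. This proves $\Leftarrow$ in \eqref{eq:union}. No broken gap contains $g$, and every gap of $T$ restricts to a gap of $T^+$ or of $T^-$. This proves $\Leftarrow$ in \eqref{eq:inter}. Using \eqref{eq:upper}, we get
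\[
|T|=\#\NBC(T)\ge\#\NBC(T^+)+\#\NBC(T^-)\ge|T^+|+|T^-|=|T|.
\]
Equality holds throughout, for every order on the other coordinates. This proves both equivalences and the tightness of $T^\pm$.

Now let $g$ be largest, and put $T'=T^+\cup T^-$ and $T''=T^+\cap T^-$. No symmetric gap has support $\{g\}$, so a symmetric gap involves $g$ exactly when its broken gap contains $g$. Gaps of $T$ avoiding $g$ are gaps of $T'$, and all gaps of $T$ restrict to gaps of $T''$. Hence $\NBC(T')\subseteq\NBC(T)$, and $N\cup g\in\NBC(T)$ for all $N\in\NBC(T'')$. Since $|T|=|T'|+|T''|$, the same count shows that $T'$ is tight.
\end{proof}

So tightness survives both fixing signs and forgetting coordinates. The key point is that a circuit which appears after fixing signs was already present.

\begin{lemma}\label{lem:key}
Let $T$ be tight, let $Z$ be a signed set, and let $S$ be disjoint from $\ul Z$ with $|S|\ge2$. Suppose that the restrictions to $S$ of the elements $\tau\ge Z$ of $T$ form exactly the set $\{+,-\}^S\setminus\{C,-C\}$, for some $C\in\{+,-\}^S$. Then $C$ and $-C$ are gaps of $T$.
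\end{lemma}

\begin{proof}
It suffices to show that the hypothesis persists when one coordinate $g$ is removed from $\ul Z$. Fix the other signs of $Z$, and forget all coordinates outside $S\cup g$. By Lemma~\ref{lem:minors}, we may then assume that $T$ has ground set $S\cup g$ and, say, $T^+=\{+,-\}^S\setminus\{\pm C\}$. We must show that $\pm C$ are gaps of $T$.

Choose an order with $g$ smallest, and let $N=S\setminus\min S$. The only gaps of $T^+$ are $\pm C$. So $N\notin\NBC(T^+)$, although no gap of $T^+$ is supported in $N$.

Suppose that $N\in\NBC(T)$. Then $N\in\NBC(T^-)$ by \eqref{eq:union}. Neither $T^+$ nor $T^-$ has a gap supported in $N$, so $T$ has no gap supported in $N\cup g$. As broken gaps avoid $g$, it follows that $N\cup g\in\NBC(T)$. This contradicts \eqref{eq:inter}.

Thus $N\notin\NBC(T)$. Since no gap of $T$ is supported in $N$, there is a symmetric gap $D$ of $T$ whose broken gap lies in $N$. If $g\in\ul D$, then $D$ or $-D$ restricts to a gap of $T^+$ supported in $N$, which is impossible. So $D$ is a gap of $T^+$, and $D=\pm C$.
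\end{proof}

We finish with the theorem of Knauer and Marc \cite[Theorem 1.1]{KM} that a graph is the tope graph of a COM if and only if it is a partial cube whose antipodal subgraphs are all gated. The convex subgraphs of a partial cube are its intersections of halfspaces, and its isometric embedding in a cube is unique up to relabelling and reorientation. So their theorem gives the following criterion. \emph{A nonempty set $T$ with no constant coordinate is the set of topes of a COM if:}
\begin{itemize}
\item[{\sf (I)}] \emph{any two elements of $T$ at Hamming distance $k$ are joined by a path of length $k$ in $T$; and}
\item[{\sf (G)}] \emph{whenever $Z$ is a sign vector for which $T_Z=\{\tau|_{z(Z)}:\tau\in T,\ \tau\ge Z\}$ is nonempty and closed under negation, we have $Z\circ\tau\in T$ for all $\tau\in T$.}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
It remains to show that a nonempty tight set $T$ is the set of topes of a COM. Adding a constant coordinate, or a copy of a coordinate up to sign, takes COMs to COMs. By Lemma~\ref{lem:minors} we may therefore assume that no coordinate of $T$ is constant and that no two are equal or opposite.

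Let $\tau,\tau'\in T$ have distance at least $2$, and let $Z$ be their common part. If they were the only elements of $T$ above $Z$, then Lemma~\ref{lem:key} would apply to any two coordinates where they differ. It would show that these coordinates are equal or opposite on all of $T$. So some third element of $T$ lies between $\tau$ and $\tau'$, and {\sf (I)} follows by induction on the distance.

Suppose that {\sf (G)} fails for $Z$ and $\tau$, so that $\tau|_{z(Z)}\notin T_Z$. Choose a minimal gap $C\le\tau$ of the tight set $T_Z$, and let $S=\ul C$. Since $T_Z$ is nonempty and closed under negation, $|S|\ge2$ and $-C$ is also a gap. Let $U$ be the restriction of $T_Z$ to $S$. By minimality, $U$ contains every neighbor of $C$ in the cube $\{+,-\}^S$.

Among the vertices of this cube outside $U\cup\{C\}$, choose $C'$ nearest to $C$, and put $I=S(C,C')$. Then $|I|\ge2$, and $C,C'$ are the only vertices missing from $U$ in the subcube which they span. Lemma~\ref{lem:key}, applied to $T_Z$ with the signs $C|_{S\setminus I}$ fixed, shows that $C|_I$ is a gap of $T_Z$. By minimality $I=S$. So the nearest other missing vertex is $-C$, and $U=\{+,-\}^S\setminus\{\pm C\}$.

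Now Lemma~\ref{lem:key}, applied to $T$ and $Z$, shows that $C$ is a gap of $T$. This contradicts $C\le\tau$.
\end{proof}

The words ``for every order'' in Theorem~\ref{thm:converse}(b) cannot be weakened to ``for some order''.

\begin{example}
Let $T\subseteq\{+,-\}^4$ consist of the ten vectors for which neither $(\tau_1,\tau_2,\tau_3)$ nor $(\tau_1,\tau_2,\tau_4)$ is constant. In the usual order, $\{2,3\}$ and $\{2,4\}$ are broken gaps, and exactly ten sets contain neither. So equality holds in \eqref{eq:upper}. If instead $3$ and $4$ are the two smallest coordinates, then no subset of $\{1,3,4\}$ is a broken gap or supports a gap, and the same is true of $\{2,3,4\}$. This gives at least twelve sets in $\NBC_<(T)$. Hence $T$ is not the set of topes of a COM.
\end{example}

This leaves a question which we have not resolved.

\begin{question}
Is there an elimination axiom, depending on a fixed order $<$, which describes the sets $T$ with $|T|=\#\NBC_<(T)$?
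\end{question}

\end{document}
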